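\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\bf 1}}
\newcommand{\hf}{\tfrac12}
\newcommand{\st}{\tfrac1{16}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\Vn}{V^{\natural}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\KK}{{\cal K}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pr}{\par\medskip\noindent{\bf [Proof]}\quad}
\newcommand{\prend}{\hfill{\bf Q.E.D.}\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prn}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short construction of the real moonshine\\ vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
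\maketitle

\begin{abstract}
We construct the moonshine vertex operator algebra over the real field and prove that it has a positive definite invariant bilinear form, that it is holomorphic, and that its automorphism group is the Monster. The Jacobi identity and the extra automorphism both come from one elementary theorem on the extension of a vertex operator algebra by a module. Its hypothesis is checked by conjugating two involutions in $PGL_2(\C)$. No correlation function of twisted fields is computed, and no tensor category or general extension theory is used.
\end{abstract}

\section{Introduction}
Vertex operator algebras (VOAs) are complex unless they carry a subscript $\R$.

The moonshine VOA of Frenkel, Lepowsky and Meurman \cite{FLM} is a sum $\Vn=V_\La^+\oplus M$. Here $V_\La^+$ is the even part of the Leech lattice VOA and $M$ is the integral part of a twisted module. There is essentially one candidate for the vertex operators on this space. The difficulties are to show that two operators coming from $M$ are mutually local, and to find an automorphism that mixes the two summands.

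In \cite{FLM} both are settled by a long explicit analysis of triality. Dolan, Goddard and Montague \cite{DGM1,DGM2} calculate with the twisted fields directly, and Huang \cite{Hu} obtains locality from tensor product theory. Miyamoto \cite{Mi} builds $\Vn$ over $\R$ from 48 Ising models through the representation theory of code VOAs. The shortest treatments we know are that of Shimakura \cite{Sh2} and Griess--Lam \cite{GL}, and that of Carnahan \cite{Ca}. The former starts from the fusion rules and automorphism group of $V_{\sqrt2E_8}^+$ and an existence theorem for simple current extensions. The latter uses the orbifold theory of holomorphic VOAs, for which see \cite{EMS}. In both, the Jacobi identity is supplied by a deep general theorem.

We give a direct proof of the main result of \cite{Mi}.

\medskip\noindent{\bf Main Theorem.}\quad{\it There is a simple VOA $\Vn_\R$ over $\R$ of central charge $24$, with complexification $\Vn$, that has the following properties.
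\begin{enumerate}
\item[(1)] It has a positive definite invariant bilinear form, and its character is $J=q^{-1}+196884q+\cdots$. In particular $\Vn_1=0$.
\item[(2)] Its Virasoro element is a sum of $48$ mutually orthogonal rational conformal vectors of central charge $\hf$.
\item[(3)] Every module for $\Vn_\R$ or $\Vn$ is a direct sum of copies of the adjoint module.
\item[(4)] $\Aut(\Vn_\R)=\Aut(\Vn)$ is the Monster simple group.
\item[(5)] $\Vn$ is isomorphic to the VOA constructed in \cite{FLM}.
\end{enumerate}}

Our tool is an extension theorem with the following assumptions. For a module $X$ and an automorphism $g$, we write $X^g$ for $X$ with the operators $Y(gu,z)$.

\medskip\noindent{\bf Hypotheses I}
\begin{enumerate}
\item[(1)] $W^0=U\oplus A$ is a $\Z_2$-graded VOA with a nondegenerate invariant form.
\item[(2)] $M=B\oplus C$ is an irreducible, compatibly $\Z_2$-graded $W^0$-module with positive integral weights. It has a nondegenerate symmetric invariant form with $B\perp C$, and $B\ne0$.
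\item[(3)] $U$ has an automorphism $\sigma$ with $\sigma^2=1$ and $A^\sigma\cong B$.
\end{enumerate}

\noindent{\bf Theorem 3.3.}\quad{\it Under Hypotheses I, $W^0\oplus M$ is a simple VOA, and $\sigma$ extends to an automorphism of it that interchanges $A$ and $B$.}
\medskip

The idea is that $U\oplus B$ is already a VOA, being a copy of $U\oplus A$. So the operators coming from $B$ are mutually local on $U\oplus B$, and the action of $W^0$ spreads this to the whole space. We never need to know how many intertwining operators connect $A$, $B$ and $C$.

The proof of the Main Theorem has three steps. First we verify Hypotheses I for $W^0=V_\La^+$, using the $PGL_2(\C)$ that acts on the VOA of the Niemeier lattice of type $A_1^{24}$. The result is real and positive definite by construction. Next, one lemma on Ising models shows that $\Vn$ is holomorphic and also determines $\Aut(V_\La^+)$. Finally, a four-group of conjugate involutions shows that $\Aut(\Vn)$ is finite and simple.

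We assume the general formalism of VOAs, the modules and twisted modules of an arbitrary lattice VOA, the representation theory of $L(\hf,0)$, and standard facts on the Leech lattice. As in \cite{Mi,GL}, the resulting simple group is named by the characterization of the Monster through an involution centralizer. We use no result of \cite{Mi}, and no classification of modules or fusion rules for $V_L^+$. The existence theorem of \cite{FLM} is used only for the comparison (5).

Several ideas are borrowed. Triality and its origin in $SL_2$ are due to \cite{FLM}; see also \cite{DGM2,Ca}. The candidate vertex operators are those of \cite{FHL,DGM2}. Spreading locality from a generating subspace is the device behind the induced VOAs of \cite{Mi}, and parts (1) and (2) of Lemma 5.1 rework the proof of Theorem 6.1 in the preprint version of that paper. Lemma 3.2 is a form of an argument familiar from quantum Galois theory, cf.\ \cite{DM}. Proposition 5.3 is known from \cite{Do3}, and its use to find $\Aut(V_\La^+)$ follows \cite{Sh1}. The arguments for finiteness and simplicity are in the line of \cite{Ti,Mi,Ca}. What we believe to be new is Theorem 3.3 and the resulting route to the Main Theorem.

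In \S2 we list the quoted facts. We prove Theorem 3.3 in \S3 and construct $\Vn_\R$ in \S4. Modules are treated in \S5, automorphisms in \S6 and the character in \S7.

\section{Notation and preliminary results}
\subsection{Notation}
\begin{tabular}{ll}
$A\cdot B$ & The span of all $a_nb$ with $a\in A$, $b\in B$.\\
$Y^\dagger(u,z)$ & $Y(e^{zL(1)}(-z^{-2})^{L(0)}u,z^{-1})$.\\
$O(L)$ & The isometry group of a lattice $L$; $Co_1=O(\La)/\{\pm1\}$.\\
$L(h)$ & $\bigotimes_{i=1}^{48}L(\hf,h_i)$, where $h_i\in\{0,\hf,\st\}$.\\
$|h|$ & $\sum_i h_i$, the lowest weight of $L(h)$.\\
$\tilde\tau(h)$ & The binary word with $1$ exactly where $h_i=\st$.
\end{tabular}

\subsection{Modules and invariant forms}
Every VOA $W$ below has $W=\bigoplus_{n\ge0}W_n$ and $W_0=\C\1$. A bilinear form on a module is {\it invariant} if $(Y(u,z)w,w')=(w,Y^\dagger(u,z)w')$. An invariant form on $W$ itself is symmetric and is determined by $(\1,\1)$, which we take to be $1$. So it is preserved by isomorphisms. If it is nondegenerate then $W$ is simple, because a proper ideal is orthogonal to $\1$ and hence to $W$.

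We need two consequences of associativity \cite[\S4.5]{LL}.
\begin{enumerate}
\item[(F1)] The submodule generated by a vector $w$ of a module or twisted module is $W\cdot w$. Hence, if $W$ and an irreducible (twisted) module are compatibly $\Z_2$-graded, each nonzero part of the module is irreducible over the even part of $W$.
\item[(F2)] If $W$ is simple, then $Y(u,z)w\ne0$ for all nonzero $u\in W$ and all nonzero $w$ in any module.
\end{enumerate}

\subsection{Lattice VOA}
We follow \cite[Chapters 5--9]{FLM}. Let $L$ be a positive definite even lattice and $\hh=\C\otimes L$. Let $\hat L\to L$, $a\mapsto\bar a$, be the central extension by $\langle\kappa\rangle\cong\Z_2$ with commutator $\kappa^{\ip{\bar a}{\bar b}}$. The lattice VOA $V_L$ is generated by the vectors $\iota(a)$, $a\in\hat L$, where $\iota(\kappa a)=-\iota(a)$.

The automorphisms of $V_L$ that are trivial on $\hh\subseteq(V_L)_1$ are the characters $\psi\in\Hom(L,\C^\times)$. The group $O(\hat L)=\Hom(L,\pm1).O(L)$ also acts on $V_L$. It contains the central involution $\theta(a)=a^{-1}\kappa^{\ip{\bar a}{\bar a}/2}$, which lifts $-1$ and inverts every $\psi$. The eigenspaces of $\theta$ are written $V_L^\pm$.

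The elements $\theta(a)a^{-1}$ form a central subgroup $\KK_L$ of $\hat L$, which maps isomorphically onto $2L$. For an $\hat L/\KK_L$-module $T$ on which $\kappa=-1$, there is a $\theta$-twisted module $V_L^T=S(\hh[-\hf]\oplus\hh[-\tfrac32]\oplus\cdots)\otimes T$. On it, with $\la=\bar a$,
\[
Y(\iota(a),z)=(4z)^{-\ip\la\la/2}\exp\Big(\sum_n\frac{\la(-n)}{n}z^n\Big)\exp\Big(-\sum_n\frac{\la(n)}{n}z^{-n}\Big)\,a,
\]
where $n$ runs over $\hf,\tfrac32,\dots$. Each of the ${\rm rank}\,L$ bosons contributes $\st$ to the lowest weight. In rank 24 the weights therefore lie in $\tfrac32+\hf\Z_{\ge0}$. We write $V_L^{T,+}$ for the part of integral weight and $V_L^{T,-}$ for the rest. This grading is compatible with $V_L^\pm$.
\begin{enumerate}
\item[(L1)] The irreducible $\theta$-twisted $V_L$-modules are exactly the $V_L^T$ with $T$ irreducible \cite{Do2}.
\item[(L2)] The irreducible $V_L$-modules are the $V_{L+\mu}$, $\mu\in L^*/L$ \cite{Do1}. For $\nu\in\hf L^*$, the space $V_{L+\nu}$ is an irreducible module twisted by the character $e^{2\pi i\ip\nu\cdot}$ \cite{Li}. If $K$ is the kernel of this character, it restricts to the sum of the $V_K$-modules $V_{K+\mu}$, $\mu\in(L+\nu)/K$.
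\end{enumerate}

Suppose that $T$ has a real form. The operators above then preserve the natural real forms $V_{L,\R}$ and $V^T_{L,\R}$. Each of these has a positive definite form for which $\hat L$ acts orthogonally and $\la(n)$ has transpose $\la(-n)$. Extended bilinearly, the form satisfies
\begin{equation}\label{form}
(Y(u,z)w,w')=(w,Y^\dagger(\theta u,z)w').
\end{equation}
Indeed, transposition turns $Y(\iota(a),z)$ into $z^{-\ip\la\la}Y(\iota(a^{-1}),z^{-1})$. This is (\ref{form}) for the generators, and that suffices since $Y^\dagger$ defines the contragredient module; see also \cite[\S4]{DL}. Thus the form is invariant under $V_L^+$, and $(u,\theta u')$ is a nondegenerate invariant form on $V_L$.

\subsection{Ising models}
Every weak module for $F=L(\hf,0)^{\otimes48}$ is a direct sum of modules $L(h)$. The fusion rules are taken coordinatewise from
\[
\hf\times\hf=0,\qquad \hf\times\st=\st,\qquad \st\times\st=0+\hf,
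\]
with $0$ as the identity \cite{DMZ,DLM}. If $\ip xx=4$ and $\bar a=x$, the real vectors
\[
e^\pm(x)=\st x(-1)^2\1\pm\tfrac14(\iota(a)+\theta\iota(a))
\]
generate commuting copies of $L(\hf,0)$, and their sum is the Virasoro element of $V_{\Z x}$. Writing $[h,k]$ for $L(\hf,h)\otimes L(\hf,k)$, we have \cite{DMZ}
\begin{equation}\label{rank1}
\begin{gathered}
V_{\Z x}^+=[0,0],\qquad V_{\Z x}^-=[\hf,\hf],\\
V_{\Z x+x/2}=[\hf,0]\oplus[0,\hf],\qquad V_{\Z x\pm x/4}=[\st,\st].
\end{gathered}
\end{equation}

\section{Extension of a VOA by one module}
Let $W=W^0\oplus M$ be a $\Z_2$-graded VOA with a nondegenerate invariant form and $M\neq0$. For $u\in W^0$ and $m,m'\in M$, skew symmetry and invariance give
\begin{align}
Y(m,z)u&=e^{zL(-1)}Y(u,-z)m,\label{skew}\\
(Y(m,z)m',u)&=(m',Y^\dagger(m,z)u).\label{adj}
\end{align}
So $W$ is determined by $W^0$, the module $M$ and the form on $M$.

\begin{lmm}
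Let $W=W^0\oplus M$ and $W'=W'^0\oplus M'$ be two such VOAs, and let $g:W^0\to W'^0$ be an isomorphism. The extensions of $g$ to graded isomorphisms $W\to W'$ are the maps $g\oplus f$, where $f:M\to M'^g$ is an isometric isomorphism of modules. If $M\cong M'^g$, there are exactly two of them.
\end{lmm}

\pr The first statement follows from (\ref{skew}) and (\ref{adj}). By (F1), $M$ is irreducible. So its invariant forms are proportional, and so are the isomorphisms $M\to M'^g$. Exactly two of these are isometries.
\prend

\begin{lmm}
Let $U$ be a sub VOA of $W$ with the same Virasoro element, and let $W=U\oplus A$ as a $U$-module. For $i=1,2$, let $X_i$ be an irreducible $W$-module with a decomposition $X_i=B_i\oplus C_i$ into $U$-modules such that $B_i\ne0$ and $A\cdot B_i\subseteq C_i$. Then every $U$-isomorphism $B_1\to B_2$ extends to a $W$-isomorphism $X_1\to X_2$.
\end{lmm}

\pr Let $\Gamma_0\subseteq B_1\oplus B_2$ be the graph of the isomorphism, and let $\Gamma$ be the submodule of $X_1\oplus X_2$ that it generates. By (F1), $\Gamma=\Gamma_0+A\cdot\Gamma_0$, so $\Gamma\cap(B_1\oplus B_2)=\Gamma_0$. Hence $\Gamma$ contains neither $X_i$. By irreducibility it meets each $X_i$ trivially and projects onto each. So it is the graph of an isomorphism.
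\prend

\begin{thm}
Assume Hypotheses I. Then (\ref{skew}) and (\ref{adj}) define a simple VOA structure on $W=W^0\oplus M$, for which the orthogonal sum of the given forms is invariant. Moreover, $\sigma$ extends to an automorphism $\tilde\sigma$ of $W$ that interchanges $A$ and $B$.
\end{thm}

\pr Take (\ref{skew}) and (\ref{adj}) as definitions. They are the transpose of the module map and the adjoint of that transpose, so they are intertwining operators \cite[\S\S5.4, 5.5]{FHL}. All powers of $z$ are integral. Hence, for $u\in W^0$ and $m\in M$, the fields $Y(u,z)$ and $Y(m,z)$ are mutually local on $W$, and
\begin{equation}\label{iter}
Y(u_nm,z)=Y(u,z)_nY(m,z).
\end{equation}
The creation and translation axioms hold as well. The form on $W$ is invariant by (\ref{adj}), since it is symmetric and $Y\mapsto Y^\dagger$ is an involution \cite[\S5.3]{FHL}. To obtain a VOA it remains to prove that the fields $Y(m,z)$ are mutually local.

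{\it Step 1: $U\oplus B$ is a VOA.} By assumption there is a linear bijection $\phi:A\to B$ with $\phi(u_na)=(\sigma u)_n\phi(a)$ for $u\in U$. Since $B$ is irreducible by (F1), we may scale $\phi$ so that
\[
\rho=\sigma\oplus\phi:\ U\oplus A\longrightarrow U\oplus B
\]
is an isometry. By (\ref{skew}), $\rho$ preserves all products that have a factor in $U$. Let $b,b'\in B$ and $a\in A$. By (\ref{skew}) the coefficients of $Y^\dagger(b,z)a$ lie in $C$, so (\ref{adj}) gives $(Y(b,z)b',a)=0$. Thus $B\cdot B\subseteq A^\perp=U$. The pairing of $Y(b,z)b'$ with $U$ is given by (\ref{adj}), which also holds in the VOA $U\oplus A$. Therefore $U\oplus B$ is closed under $Y$, and $\rho$ is an isomorphism of VOAs.

{\it Step 2: locality.} Let $b,b'\in B$. By Step 1 there is an $n$ such that
\[
R=(z_1-z_2)^n\,[Y(b,z_1),Y(b',z_2)]
\]
vanishes on $U\oplus B$. Suppose that $Rw=0$, and let $u\in W^0$. As $Y(u,z)$ is local with $Y(b,z)$ and $Y(b',z)$, for large $k$ we have
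\[
(z-z_1)^k(z-z_2)^kR\,Y(u,z)w=(z-z_1)^k(z-z_2)^kY(u,z)Rw=0.
\]
The powers of $z$ in $R\,Y(u,z)w$ are bounded below. If this series were nonzero, its lowest coefficient would be killed by $(z_1z_2)^k$, which is impossible. So the kernel of $R$ is a $W^0$-submodule of $W$. It contains $\1$ and $B$, hence $W^0$ and $M$, and $R=0$.

The fields attached to $W^0\oplus B$ are thus mutually local. Since $M=W^0\cdot B$, (\ref{iter}) and Dong's lemma show that all fields are mutually local. So $W$ is a VOA, and it is simple because its form is nondegenerate.

{\it Step 3: the automorphism.} By Lemma 3.1, the map equal to $1$ on $U\oplus B$ and to $-1$ on $A\oplus C$ is an automorphism of $W$. By (F1), $A\oplus C$ is an irreducible $(U\oplus B)$-module. Its pullback $(A\oplus C)^\rho$ is an irreducible $W^0$-module. It contains the $U$-module $A^\sigma\cong B$, and $A\subseteq W^0$ carries this submodule into $B\cdot A\subseteq C$. Lemma 3.2 gives an isomorphism $M\to(A\oplus C)^\rho$ that takes $B$ to $A$. Now apply Lemma 3.1 to $\rho$ and the two gradings
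\[
W=(U\oplus A)\oplus(B\oplus C)=(U\oplus B)\oplus(A\oplus C).
\]
The resulting automorphism $\tilde\sigma$ maps $A$ to $B$ and $B$ to $A$.
\prend

\section{Construction of the moonshine VOA}
Let ${\cal G}$ be the binary Golay code of length 24. Take vectors $r_1,\dots,r_{24}$ with $\ip{r_i}{r_j}=2\de_{ij}$, put $\nu=\frac14\sum r_i$, and define
\begin{gather*}
N=\{\hf\textstyle\sum n_ir_i:\ n_i\in\Z,\ (n_i\bmod2)\in{\cal G}\},\\
K=\{\la\in N:\ip\nu\la\in\Z\},\qquad \La=K\cup(K+\nu-r_1).
\end{gather*}
Then $N$ is the Niemeier lattice of type $A_1^{24}$, $\La$ is the Leech lattice, and $K$ has index 2 in both \cite{CS}. Observe that
\begin{equation}\label{par}
2r_1\in K,\qquad \ip{r_1}{N}\subseteq\Z,\qquad \ip{r_1}{\La\setminus K}\subseteq\hf+\Z.
\end{equation}
Choose $\hat N$ and $\hat\La$ with the same restriction $\hat K$. Then $V_K$ lies in both $V_N$ and $V_\La$, compatibly with $\theta$.

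The group $Q=\hat\La/\KK_\La$ is extraspecial of type $2^{1+24}_+$. It has a unique irreducible module $T$ on which $\kappa=-1$, and $T$ is real of dimension $2^{12}$. Set
\[
W^0=V_\La^+,\qquad M=V_\La^{T,+}.
\]
An element $a\in Q$ acts on $V_\La$ as the character $(-1)^{\ip{\bar a}\cdot}$ and on $V_\La^T$ through $T$. These actions are compatible and preserve the forms. Let $\de\in Q$ be the image of $\kappa$, and let $\de'\in Q$ lie over $2r_1$. Then $\de'$ is a noncentral involution of $Q$. By (\ref{par}) its eigenspaces on $W^0$ are
\[
U=V_K^+,\qquad A=V_\La^+\cap V_{K+\nu-r_1}.
\]
Let $B$ and $C$ be its $+1$ and $-1$ eigenspaces on $M$. Parts (1) and (2) of Hypotheses I hold by \S2. Replacing $\de'$ by $\de\de'$ interchanges $B$ and $C$, so the next result gives part (3).

\begin{prn}
There is an automorphism $\sigma$ of $U$ with $\sigma^2=1$ such that $A^\sigma$ is isomorphic to $B$ or to $C$.
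\end{prn}

\pr Let $\chi=e^{2\pi i\ip\nu\cdot}\in\Aut(V_N)$, so that $U$ is the fixed subalgebra of $\langle\chi,\theta\rangle$. The roots $\pm r_i$ give 24 commuting copies of $sl_2$ in $(V_N)_1$. The zero modes of a diagonal $sl_2$ integrate to a group of automorphisms of $V_N$. Its Cartan element $\sum r_i=4\nu$ has even eigenvalues, so the group is $PGL_2(\C)$, and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ acts as $\chi$.

The matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ acts as $-1$ on $\hh$. It therefore equals $\psi^2\theta=\psi\theta\psi^{-1}$ for some character $\psi$. After conjugating our $PGL_2(\C)$ by $\psi^{-1}$, we may assume that it equals $\theta$. Then
\[
\sigma=\begin{pmatrix}1&1\\1&-1\end{pmatrix}\in PGL_2(\C)
\]
is an involution that interchanges $\chi$ and $\theta$ by conjugation. In particular it preserves $U$. The character $t=(-1)^{\ip{r_1}\cdot}$ of $N$ is trivial on the roots, so it commutes with $PGL_2(\C)$. Hence $\sigma t$ has the same properties as $\sigma$.

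By (L2), $A$ lies in the irreducible $\chi$-twisted $V_N$-module $X=V_{N+\nu}$. Now $X^\sigma$ is $\theta$-twisted, so it has the form given in (L1). Its restriction to $V_K$ is then a direct sum of modules $V_K^{T'}$, with $T'$ irreducible over $\hat K/\KK_K$. The $U$-modules $V_K^{T',\pm}$ and $A^\sigma$ are irreducible by (F1), and $A^\sigma$ has integral weights. Therefore
\[
A^\sigma\cong V_K^{T',+}\quad\text{for some }T'.
\]

We must show that $T'$ can be found inside $T$. The central subgroup $\KK_\La$ of $\hat K$ contains $\KK_K$ with index 2. So an element $c\in\KK_\La\setminus\KK_K$ acts on $T'$ as $\pm1$. Replacing $\sigma$ by $\sigma t$ multiplies this sign by $(-1)^{\ip{r_1}{\bar c}}$. This factor is $-1$ by (\ref{par}), since $\bar c\in2(\La\setminus K)$. Thus we may assume that $\KK_\La$ acts trivially on $T'$.

Then $T'$ is a module for the subgroup $\hat K/\KK_\La$ of $Q$. The induced $Q$-module is a multiple of $T$, so $T'$ embeds in $T$. As $\de'$ is central in that subgroup, $T'$ lies in an eigenspace of $\de'$. Hence $V_K^{T',+}$ embeds in $B$ or in $C$, and both are irreducible by (F1).
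\prend

\begin{thm}
The space $\Vn=V_\La^+\oplus M$ is a simple VOA of central charge $24$ with $\Vn_1=0$. It has a real form $\Vn_\R$ whose invariant form is positive definite. The group $Q$ acts faithfully on $\Vn$, and an automorphism $\tilde\sigma$ of $\Vn$ interchanges $\de$ and $\de'$ by conjugation. The VOA $\Vn$ is isomorphic to the one in \cite{FLM}.
\end{thm}

\pr Theorem 3.3 gives the VOA structure and $\tilde\sigma$, and Lemma 3.1 gives the action of $Q$. The fixed spaces of $\de$ and $\de'$ are $U\oplus A$ and $U\oplus B$, and $\tilde\sigma$ interchanges them. We have $\Vn_1=0$ because $\La$ has no roots and $M$ has lowest weight 2.

The module structure and the forms are real, so (\ref{skew}) and (\ref{adj}) preserve $\Vn_\R=V_{\La,\R}^+\oplus M_\R$. The form is positive definite on both summands.

The VOA of \cite{FLM} is a $\Z_2$-graded extension of $V_\La^+$ by the same module $M$, with a nondegenerate invariant form. By Lemma 3.1 it is isomorphic to ours.
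\prend

\section{Holomorphic VOA}
The vectors $x_{2k-1}=r_{2k-1}+r_{2k}$ and $x_{2k}=r_{2k-1}-r_{2k}$ $(1\le k\le12)$ lie in $\La$, are mutually orthogonal, and have squared length 4. The 48 vectors $e^\pm(x_j)$ generate a copy of $F$ in $V_\La^+$ with the same Virasoro element. This proves part (2) of the Main Theorem. We list them in pairs, one pair for each $j$.

Let $W$ be a simple VOA that contains $F$ and has the same Virasoro element. The {\it words} of a $W$-module are the $\tilde\tau(h)$ for its $F$-constituents $L(h)$. As in \cite{Mi,DGH}, let $S(W)$ be the set of words of $W$, and let $D(W)$ be the set of binary words $\gamma$ such that $L(\gamma/2)$ occurs in $W$. Both are linear codes, by (F2) and the fusion rules.

\begin{lmm}
Put $D=D(W)$ and $S=S(W)$, and let $X$ be a weak $W$-module.
\begin{enumerate}
\item[(1)] Every word of $X$ lies in $D^\perp$. In particular $S\subseteq D^\perp$.
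\item[(2)] If some word of $X$ lies in $S$, then $X$ contains $L(\gamma/2)$ for all $\gamma$ in some coset of $D$ in $S^\perp$.
\item[(3)] Two irreducible $W$-modules that contain the same $L(\gamma/2)$ are isomorphic.
\end{enumerate}
\end{lmm}

\pr By (F2), the product of a constituent of $W$ with a constituent of $X$ is nonzero. Its weights are congruent modulo $\Z$ to those of the second factor. The fusion rules give $L(\gamma/2)\times L(h)=L(h')$, where $\tilde\tau(h')=\tilde\tau(h)$ and
\begin{equation}\label{wt}
|h'|\equiv|h|+|\gamma/2|+\hf\ip\gamma{\tilde\tau(h)}\pmod\Z.
\end{equation}

(1) Take $L(\gamma/2)$ in $W$ and $L(h)$ in $X$. Then $|\gamma/2|\in\Z$ and $|h'|\equiv|h|$. So $\ip\gamma{\tilde\tau(h)}$ is even.

(2) Multiplying constituents of $W$ and $X$ that have the same word, we find some $L(\gamma/2)$ in $X$. For any $L(h)$ in $W$ we have $|h|\in\Z$ and $|h'|\equiv|\gamma/2|$ in (\ref{wt}). Hence $\gamma\in S^\perp$. Multiplying by the constituents of $W$ with word $0$ gives the whole coset $\gamma+D$.

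(3) Write $W=F\oplus A$ as an $F$-module. Since $\dim W_0=1$, no constituent $L(h)$ of $A$ is $F$, and so $L(h)\times L(\gamma/2)\not\cong L(\gamma/2)$. Thus Lemma 3.2 applies, with $B_i$ a copy of $L(\gamma/2)$ and $C_i$ any $F$-complement.
\prend

\begin{lmm}
Put $S_0=S(V_\La^+)$ and $D=D(V_\La^+)$.
\begin{enumerate}
\item[(1)] $D$ has index $2$ in $S_0^\perp$, and $L(\gamma/2)$ occurs in $V_\La^-$ for $\gamma\in S_0^\perp\setminus D$.
\item[(2)] $D(\Vn)=D$ and $S(\Vn)=D^\perp$. Every word in $D^\perp\setminus S_0$ has weight $24$.
\end{enumerate}
\end{lmm}

\pr (1) The lattice $\Gamma=\bigoplus\Z x_j$ has index $2^{24}$ in $\La$. By (\ref{rank1}), $V_{\Gamma+\la}$ has just one word, namely $(\ip\la{x_j}\bmod2)_j$ with each coordinate doubled. If there are $2^s$ such words, then $2^{24-s}$ cosets have word $0$. Each of these contributes $2^{24}$ modules $L(\gamma/2)$, and all of the modules are distinct. So $|D(V_\La)|=2^{48-s}$, and $D(V_\La)=S(V_\La)^\perp$ by Lemma 5.1(1).

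As each $L(\gamma/2)$ occurs at most once, $\theta$ acts on it by a sign. By (F2) this sign is a character of $D(V_\La)$, and its kernel is $D$. It is $-1$ on the constituent that contains $x_1(-1)\1$. Multiplication by that constituent interchanges $V_\La^+$ and $V_\La^-$ and preserves words, so $S_0=S(V_\La)$.

(2) On $V_\La^T$, the zero mode of $e^+(x_j)+e^-(x_j)$ is the energy of a single twisted boson, so its eigenvalues lie in $\st+\hf\Z$. Hence every word of $M$ has exactly one $1$ in each pair. It follows that $D(\Vn)=D$ and $S_0\subsetneq S(\Vn)\subseteq D^\perp$. By (1), $S_0$ has index 2 in $D^\perp$. So $S(\Vn)=D^\perp$, and its words outside $S_0$ come from $M$.
\prend

\begin{prn}
$V_\La^-$ is the only irreducible $V_\La^+$-module of lowest weight $1$.
\end{prn}

\pr Such a module $X$ contains some $L(h)$ with $|h|=1$. The word $\tilde\tau(h)$ lies in $D^\perp$ and has weight at most 16, so it lies in $S_0$. Lemma 5.1(2) gives a coset of $D$ in $S_0^\perp$, and it is not $D$ because $X_0=0$. So $X$ and $V_\La^-$ share some $L(\gamma/2)$, and Lemma 5.1(3) applies.
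\prend

\begin{thm}
Every weak module for $\Vn$ or $\Vn_\R$ is a direct sum of copies of the adjoint module.
\end{thm}

\pr Since $S(\Vn)=D^\perp$, parts (1) and (2) of Lemma 5.1 show that every nonzero $\Vn$-module contains a copy of $F$. The lowest vector $w$ of such a copy satisfies $L(-1)w=0$. Any nonzero vector with this property generates a copy of $\Vn$, through $u\mapsto u_{-1}w$ \cite[\S4.7]{LL}.

Given a module $X$, let $X'$ be the sum of its submodules isomorphic to $\Vn$. Since $X$ is semisimple over $F$, the quotient $X/X'$ contains no copy of $F$. Hence $X=X'$. In particular $X$ is generated by the kernel of $L(-1)$. This last property descends from the complexification of a real module, which proves the real case.
\prend

\begin{rmk}\rm
For a suitable ordering, $S(\Vn)$ and $D$ are the codes $S^\natural$ and $D^\natural=(S^\natural)^\perp$ of \cite{Mi}. Write ${\cal G}$ in Turyn's form $\{(a+y,b+y,a+b+y):a,b\in H_8,\ y\in H_8'\}$, where the two Hamming codes meet in $\langle1^8\rangle$ and $H_8$ contains every union of two consecutive pairs $\{2k-1,2k\}$. Adding the two coordinates of each pair maps $H_8$ onto $\langle1^4\rangle$, and maps $H_8'$ onto the even code of length 4. So it maps ${\cal G}$ onto the triples of even words of length 4 that agree modulo $1^4$. The words coming from $K$ are these triples with each coordinate repeated four times. After interchanging some $x_{2k-1}$ with $x_{2k}$, and some $e^+(x_j)$ with $e^-(x_j)$, the coset $\La\setminus K$ supplies $(1100)^{12}$ and $M$ supplies $(10)^{24}$. Together they span the triples of words of the first order Reed--Muller code of length 16 that agree modulo $1^{16}$. This is $S^\natural$.
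\end{rmk}

\section{Automorphism group}
Put $G=\Aut(\Vn)$ and $H=C_G(\de)$. Recall that $Co_1$ is simple and acts faithfully and irreducibly on $\La/2\La$ \cite{CS}.

\begin{lmm}
$Q$ is normal in $H$, and $H/Q\cong Co_1$ acts naturally on $Q/\langle\de\rangle\cong\La/2\La$. In particular $H$ is finite and $C_G(Q)=\langle\de\rangle$.
\end{lmm}

\pr An automorphism of $V_\La$ preserves $(V_\La)_1=\hh$ and permutes the weights of $\hh$. So it is the product of an element of $O(\hat\La)$ and a character $\psi$. It commutes with $\theta$ exactly when $\psi^2=1$. The centralizer of $\theta$ is therefore $O(\hat\La)$.

For $g\in\Aut(V_\La^+)$, Proposition 5.3 gives $(V_\La^-)^g\cong V_\La^-$. By Lemma 3.1, $\Aut(V_\La^+)=O(\hat\La)/\langle\theta\rangle$. By (L1), $V_\La^T$ is the only irreducible $\theta$-twisted module, so $M^g\cong M$ for all $g\in O(\hat\La)$. A second application of Lemma 3.1 gives
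\[
H/\langle\de\rangle\cong O(\hat\La)/\langle\theta\rangle=\Hom(\La,\pm1).Co_1.
\]
Since $\La$ is unimodular, the preimage of $\Hom(\La,\pm1)$ in $H$ is $Q$.
\prend

The involutions $\de$, $\de'$ and $\de\de'$ are all conjugate in $G$. The first two are conjugate under $\tilde\sigma$, and the last two in $Q$. We shall use twice the fact that the three cannot all act by inversion on a group, unless they all act trivially.

\begin{thm}
$G$ is a finite simple group, and $G=\Aut(\Vn_\R)$.
\end{thm}

\pr Since $|h|\le24$ for every $L(h)$, the VOA $\Vn$ is generated by its vectors of weight at most 24. The automorphism group of a finitely generated VOA is a linear algebraic group \cite{DG}. As $H$ is finite, $\de$ has no nonzero fixed vector in the Lie algebra of $G$, and so acts on it as $-1$. The same holds for $\de'$ and $\de\de'$. Hence the Lie algebra is zero and $G$ is finite.

Let $E\ne1$ be a normal subgroup of $G$, and suppose that $\de\notin E$. Then $E\cap Q=1$, so $E\cap H$ centralizes $Q$ and is trivial. An involution acting without fixed points on a finite group inverts it. So $\de$, $\de'$ and $\de\de'$ all invert $E$, and therefore centralize it, a contradiction. Thus $\de,\de'\in E$, and $Q\subseteq E$ by irreducibility.

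The group $Q'=\tilde\sigma Q\tilde\sigma^{-1}\subseteq E$ is extraspecial with centre $\langle\de'\rangle$, and it contains $\de$. So $C_{Q'}(\de)$ is a subgroup of $E\cap H$ with derived group $\langle\de'\rangle$. It cannot lie in $Q$, whose derived group is $\langle\de\rangle$. Since $Co_1$ is simple, $H\subseteq E$.

Let $P$ be a Sylow 2-subgroup of $H$. Its centre is $\langle\de\rangle$, so $N_G(P)\subseteq H$ and $P$ is a Sylow subgroup of $G$. The Frattini argument gives $G=E\,N_G(P)=E$. Thus $G$ is simple.

Finally, let $g\in G$ and let $\bar g\in G$ be its complex conjugate with respect to $\Vn_\R$. The adjoint of $g$ for the positive definite Hermitian form $(u,\bar w)$ is $\bar g^{-1}$. So $\bar g^{-1}g$ is a positive operator of finite order, and $\bar g=g$.
\prend

To name the group we quote the following characterization \cite{Sm,GMS}, in the form given in \cite[\S1]{GL}. {\it Suppose that a finite group has an involution $\de$ whose centralizer is an extension of an extraspecial group $Q$ of order $2^{25}$ by $Co_1$, that the centralizer of $Q$ is $\langle\de\rangle$, and that $\de$ is conjugate to another element of its own centralizer. Then the group is isomorphic to the Monster constructed in \cite{Gr}.} We have verified each of these conditions for $G$. This proves part (4) of the Main Theorem.

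\section{Character}
Let $q=e^{2\pi i\tau}$ and $f(\tau)=\eta(\tau)^{24}/\eta(2\tau)^{24}$, a modular function for $\Gamma_0(2)$. The graded trace of $\theta$ on $V_\La$ is $f(\tau)$, and the character of $V_\La^T$ is
\[
2^{12}q^{1/2}\prod_{n\ge1}(1-q^{n-1/2})^{-24}=f(-1/\tau).
\]
Taking the even part of $V_\La$ and the integral part of $V_\La^T$, we obtain
\[
{\rm ch}\,\Vn=\frac12\left(\frac{\Theta_\La(\tau)}{\eta(\tau)^{24}}+f(\tau)+f\Big(\frac{-1}{\tau}\Big)+f\Big(\frac{-1}{\tau+1}\Big)\right).
\]
The first term is invariant under $SL_2(\Z)$, and the other three are permuted by it. The sum is holomorphic on the upper half plane and equals $q^{-1}+O(q)$, since $\Vn_1=0$. Hence it is $J$. Together with Theorems 4.2 and 5.4 and \S6, this completes the proof of the Main Theorem.

\end{document}
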